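# HYPERBOLIC 3-MANIFOLD GROUPS AND UNIQUE PRODUCTS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that the fundamental group of a closed hyperbolic 3-manifold need not have the unique product property. The examples are explicit and lie in infinitely many commensurability classes, and there are infinitely many examples of bounded volume. More generally, let $M$ be an aspherical 3-manifold with a genus one open book whose binding is connected and whose monodromy is pseudo-Anosov. We prove that $\pi_1(M)$ is diffuse if and only if it is left-orderable, that is, if and only if $M$ is not an L-space. Apart from one family of monodromies, these conditions are also equivalent to the unique product property.

## 0. INTRODUCTION.

The unique product property is the classical tool for proving Kaplansky's unit and zero divisor conjectures. In [Bo] B.Bowditch introduced a geometric variant of it, called diffuseness.

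**Definition.** A group $G$ has **unique products** if for any non-empty finite sets $A,B\subseteq G$ some element of $AB$ can be written as $ab$, with $a\in A$ and $b\in B$, in exactly one way.

**Definition.** A point $z$ of a set $Z\subseteq G$ is **extremal** if there is no $\gamma\ne1$ in $G$ such that both $\gamma z$ and $\gamma^{-1}z$ lie in $Z$. The group $G$ is **diffuse** if every non-empty finite subset has an extremal point.

The following facts are well known (see [Bo], [KR], [Str]):

(a) left-orderable groups are diffuse;

(b) diffuse groups have unique products;

(c) if $G$ has unique products, then $G$ is torsion-free, and for every field $K$ the ring $K[G]$ has no zero divisors and only trivial units.

The first torsion-free groups without unique products were constructed by E.Rips and Y.Segev [RS]. M.Steenbock [St] obtained word hyperbolic ones from their construction. S.Promislow [Pr] found an example among flat 3-manifold groups, and it was in this group that G.Gardam [Ga] later disproved the unit conjecture.

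For hyperbolic manifolds the known results on unique products are positive. T.Delzant [De] showed that a large injectivity radius forces unique products. Bowditch [Bo] showed that a closed hyperbolic manifold of injectivity radius greater than $\log(1+\sqrt2)$ has a diffuse group. An orientable hyperbolic 3-manifold with positive first Betti number even has a left-orderable group [BRW].

Many closed hyperbolic 3-manifold groups are not left-orderable [RSS], [CD]. This does not decide the matter, since N.Dunfield showed that such a group can still be diffuse (see the appendix to [KR]). The closest result is due to S.Kionke and J.Raimbault [KR], who found by a computer search that the group of the Weeks manifold is not diffuse. To our knowledge it has remained open whether every hyperbolic 3-manifold group has unique products.

We show that the answer is negative.

**Theorem 0.1.** *Let $\theta$ be the automorphism of the free group $F(g,k)$ given by $\theta(g)=gkg$ and $\theta(k)=kg^2kg$. For every $n\ge3$ the group*
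$$G_n=\langle\, g,k\mid \theta^n(g)=g,\ \theta^n(k)=k\,\rangle$$
*is the fundamental group of a closed orientable hyperbolic 3-manifold and does not have unique products. In $G_3$ the failure is witnessed by two sets of at most $40$ elements each. The groups $G_n$ lie in infinitely many commensurability classes.*

Theorem 0.1 comes from a statement about open books. For an automorphism $f$ of $F=F(g,k)$ put
$$\Gamma_f=\langle\, g,k\mid f(g)=g,\ f(k)=k\,\rangle .$$
Define automorphisms of $F$ by
$$\alpha:\ g\mapsto g,\ k\mapsto kg,\qquad \beta:\ g\mapsto gk,\ k\mapsto k,\qquad h=(\alpha\beta^{-1}\alpha)^2 .$$
The fundamental groups of the genus one open books with connected binding and pseudo-Anosov monodromy are the groups $\Gamma_{h^d\varphi}$, where $d\in\mathbb Z$ and $\varphi$ is a positive word in $\alpha,\beta$ involving both letters (see section 1).

**Theorem 0.2.** *Let $\varphi$ be a positive word in $\alpha,\beta$ involving both letters, and let $f=h^d\varphi$ with $d\in\{-1,0,1\}$. Then*

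(1) *every homomorphism from $\Gamma_f$ to a diffuse group is trivial;*

(2) *if $\varphi$ is not a cyclic permutation of a power of $\alpha\beta$, then every homomorphism from $\Gamma_f$ to a group with unique products is trivial.*

Call a mapping class of the one-holed torus **golden** if its matrix in $SL_2(\mathbb Z)$ is conjugate to $\pm\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^n$ for some $n\ge1$. Theorem 0.2 has the following consequences.

**Corollary 0.3.** *Let $M$ be a closed aspherical 3-manifold with a genus one open book whose binding is connected and whose monodromy $f$ is pseudo-Anosov. Then the following are equivalent:*

(i) *$M$ is not an L-space;*

(ii) *$\pi_1(M)$ is left-orderable;*

(iii) *$\pi_1(M)$ is diffuse.*

*If $f$ is not golden, they are also equivalent to*

(iv) *$\pi_1(M)$ has unique products.*

**Corollary 0.4.** *Let $N$ be an orientable once-punctured torus bundle whose monodromy has trace less than $-2$ and is not golden. Then infinitely many Dehn fillings of $N$ are closed hyperbolic manifolds whose groups do not have unique products. In particular, there are infinitely many such manifolds of bounded volume.*

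The equivalence of (i) and (ii) is already known. J.Baldwin [Ba] determined which of these manifolds are L-spaces. Y.Li and L.Watson [LW] proved that the L-spaces have groups which are not left-orderable (for $d=0$ see also [BGW]), and S.Boyer and Y.Hu [BH] proved the converse. Theorem 0.2 strengthens the result of Li and Watson. As in their work, the argument depends on the signs of the letters in suitable relators.

The idea of recording a failure of unique products in a labelled graph goes back to [RS]. We use two labelled graphs such that every vertex of the first shares an outgoing label with every vertex of the second. A parity version of this principle, for random graphs of large degree, underlies the counterexample to direct finiteness in [OA]. Related conditions ruling out unique products appear in [LM, Section 9]. In those papers the group is built to fit the graphs, whereas here the group is given.

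In section 2 we show that two circles are enough, and in section 3 we find such circles in the groups $\Gamma_f$. Section 4 contains the geometric applications. No computer calculation is used. We do not decide whether (iv) is equivalent to the other conditions when $f$ is golden.

## 1. Definitions, notations and preliminary facts

**Words and automorphisms.**

Automorphisms are composed from right to left. We write $\kappa=k^{-1}$ and $c=gkg^{-1}k^{-1}$. A **positive word** in given letters is a word, possibly empty, which does not use their inverses. For $w\in F$ let $\bar w$ be the image of $w$ under the automorphism $g\mapsto g^{-1}$, $k\mapsto k^{-1}$.

Both $\alpha$ and $\beta$ fix $c$. Their inverses are given by
$$\alpha^{-1}:\ g\mapsto g,\ \kappa\mapsto g\kappa,\qquad \beta^{-1}:\ g\mapsto g\kappa,\ \kappa\mapsto\kappa . \tag{1}$$
The automorphisms $\alpha\beta^{-1}\alpha$ and $\beta^{-1}\alpha\beta^{-1}$ both send $g$ to $k^{-1}$ and $k$ to $kgk^{-1}$. Thus $\alpha$ and $\beta^{-1}$ satisfy the braid relation, and $h$ commutes with both of them. Direct calculation gives, for all $w\in F$,
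$$h(w)=(kg)\,\bar w\,(kg)^{-1},\qquad h^{-1}(w)=(gk)\,\bar w\,(gk)^{-1},\qquad h^2(w)=c^{-1}wc . \tag{2}$$
If $\tau$ is the automorphism exchanging $g$ and $k$, then
$$\tau\alpha\tau=\beta,\qquad \tau\beta\tau=\alpha,\qquad \tau h\tau=h^{-1}. \tag{3}$$

The quotient map $\pi\colon F\to\Gamma_f$ is universal among homomorphisms satisfying $\pi f=\pi$. Hence conjugate automorphisms $f$ give isomorphic groups $\Gamma_f$.

**Genus one open books.**

Let $T$ be a torus with one boundary component, with base point on $\partial T$. Identify $\pi_1(T)$ with $F$ so that $\partial T$ represents $c$. The mapping class group of $T$ relative to its boundary is the braid group on three strands, and it acts faithfully on $F$ (see [FM]). For a suitable orientation of $T$, its standard generators are the right-handed Dehn twists $\alpha$ and $\beta^{-1}$.

The **open book** $M_f$ with monodromy $f$ is the quotient of the mapping torus of $f$ obtained by collapsing each circle $\{x\}\times S^1$, $x\in\partial T$, to a point. The image of $\partial T$ is the **binding**. By van Kampen's theorem $\pi_1(M_f)=\Gamma_f$. The manifold $M_{f^n}$ is an $n$-fold cyclic cover of $M_f$ branched along the binding. Also, $M_f$ is the double cover of $S^3$ branched along the closure of the braid $f$.

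The class $f$ is pseudo-Anosov exactly when its matrix on $H_1(T)$ has trace of absolute value greater than $2$. The matrix of $h$ is $-I$, and the matrix of $\alpha\beta$ is $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.

An **L-space** is a rational homology sphere $M$ whose Heegaard Floer homology $\widehat{HF}(M)$ has rank $|H_1(M;\mathbb Z)|$. This notion enters only through the following result.

**Theorem 1.1.**

(1) [Mu], [Ba, Theorem 2.2] *Every pseudo-Anosov class is conjugate to $h^d\varphi$, where $d\in\mathbb Z$ and $\varphi$ is a positive word in $\alpha,\beta$ involving both letters.*

(2) [Ba, Theorem 4.1] *For such $d$ and $\varphi$, the manifold $M_{h^d\varphi}$ is an L-space if and only if $d\in\{-1,0,1\}$.*

(3) [BH] *If $M_f$ is irreducible and is not an L-space, then $\pi_1(M_f)$ is left-orderable.*

**Hyperbolic structures.**

We also need three standard results of W.Thurston. The last is a consequence of the orbifold theorem.

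**Theorem 1.2.**

(1) [Gu] *If $f$ is pseudo-Anosov, then the interior of the mapping torus of $f$ has a complete hyperbolic metric of finite volume.*

(2) [Th] *All but finitely many Dehn fillings of a one-cusped orientable hyperbolic 3-manifold $N$ of finite volume are hyperbolic, and their volumes are less than that of $N$.*

(3) [BP] *Let $L$ be a hyperbolic knot in a closed orientable irreducible 3-manifold $M$, and let $n\ge3$. Then an $n$-fold cyclic cover of $M$ branched along $L$ is hyperbolic, with the covering group acting by isometries, unless $n=3$ and $L$ is the figure-eight knot in $S^3$.*

## 2. Two relations which rule out unique products

Throughout this section $G$ is any group and $g,k$ are elements of $G$. We assume that we are given non-empty words
$$U=u_1u_2\dots u_p,\quad u_i\in\{g,k\},\qquad\qquad V=v_1v_2\dots v_q,\quad v_j\in\{g,k^{-1}\},$$
which both represent $1$ in $G$. Put $a_i=u_1\cdots u_i$ and $b_j=v_1\cdots v_j$. Since $a_p=b_q=1$, we may read $i$ modulo $p$ and $j$ modulo $q$. Let
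$$A=\{a_1,\dots,a_p\},\qquad B=\{b_1,\dots,b_q\}.$$
We do not assume that the listed elements are distinct.

To each index we attach a set of two formal letters,
$$D_i=\{u_i^{-1},u_{i+1}\},\qquad E_j=\{v_j^{-1},v_{j+1}\}.$$
Then
$$a_ix\in A\ \text{ for } x\in D_i,\qquad b_jx\in B\ \text{ for } x\in E_j . \tag{4}$$

**Definition.** An index $i$ is a **corner** of $U$ if $u_i$ and $u_{i+1}$ are different letters. Corners of $V$ are defined in the same way.

**Lemma 2.1.** *Let $i$ be a corner of $U$ and $j$ a corner of $V$. Then $D_i$ and $E_j$ have a letter in common. Moreover, each of them contains $g$ or $g^{-1}$.*

*Proof.* The set $D_i$ is $\{g^{-1},k\}$ or $\{k^{-1},g\}$, and the set $E_j$ is $\{g^{-1},k^{-1}\}$ or $\{k,g\}$. The common letter is given by the following table.

| | $E_j=\{g^{-1},k^{-1}\}$ | $E_j=\{k,g\}$ |
|---|---|---|
| $D_i=\{g^{-1},k\}$ | $g^{-1}$ | $k$ |
| $D_i=\{k^{-1},g\}$ | $k^{-1}$ | $g$ |

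The second assertion is clear from the same list. ∎

**Proposition 2.2.** *Suppose that $U$ involves both letters and that $g$ and $k$ are not both trivial in $G$. Then*

(1) *$G$ is not diffuse;*

(2) *if the cyclic word $U$ does not contain $kk$ and the cyclic word $V$ does not contain $k^{-1}k^{-1}$, then $G$ does not have unique products.*

*If in (2) both $g$ and $k$ are nontrivial, then the pair $A,B^{-1}$ has no unique product.*

*Proof.* Suppose first that one of $g,k$ is trivial. The relation $U=1$ shows that the other has finite order, so it generates a nontrivial finite subgroup $H$. The set $H$ has no extremal point, and the pair $H,H$ has no unique product. So we may assume that $g\ne1$ and $k\ne1$.

(1) We show that no point $z=a_ib_j^{-1}$ of $Z=AB^{-1}$ is extremal. It suffices to find a letter $x$ such that
$$a_i\,x\,b_j^{-1}\in Z\quad\text{and}\quad a_i\,x^{-1}b_j^{-1}\in Z . \tag{5}$$
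Indeed, these two elements are $\gamma z$ and $\gamma^{-1}z$, where $\gamma=a_ixa_i^{-1}\neq1$.

*Case 1.* The index $i$ is not a corner. Then $D_i=\{x^{-1},x\}$ for some letter $x$. By (4) we have $a_ix^{\pm1}\in A$, and (5) follows.

*Case 2.* The index $j$ is not a corner. Then $E_j=\{x^{-1},x\}$ for some letter $x$. By (4) we have $b_jx^{\pm1}\in B$, and (5) follows again.

*Case 3.* Both indices are corners. Take $x\in D_i\cap E_j$, using Lemma 2.1. Then $(a_ix)b_j^{-1}$ and $a_i(b_jx)^{-1}$ lie in $Z$, which is (5).

(2) If $i$ is not a corner, the hypothesis gives $u_i=u_{i+1}=g$, so $D_i=\{g^{-1},g\}$. Likewise $E_j=\{g^{-1},g\}$ if $j$ is not a corner. Together with Lemma 2.1, this shows that $D_i\cap E_j\ne\emptyset$ for all $i$ and $j$. For $x\in D_i\cap E_j$ we have
$$a_ib_j^{-1}=(a_ix)(b_jx)^{-1}.$$
Here $a_ix\in A$ and $(b_jx)^{-1}\in B^{-1}$ by (4), and $a_ix\neq a_i$. Thus every element of $AB^{-1}$ has at least two representations. ∎

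*Remark 2.3.* The hypothesis of (2) holds if $U$ is a product of blocks $g$ and $kg$, and $V$ is a product of blocks $g$ and $gk^{-1}$. In that case every $k$ in $U$ is followed by $g$, and every $k^{-1}$ in $V$ is preceded by $g$.

## 3. The groups of open books

In this section $f=h^d\varphi$, where $\varphi$ is a positive word in $\alpha,\beta$ and $d\in\{-1,0,1\}$. The map $\pi\colon F\to\Gamma_f$ satisfies $\pi f=\pi$, and $h$ commutes with $\varphi$. Composing on the right with $h^{-d}$, and then with $\varphi^{-1}$, we find that the equalities
$$\varphi(w)=h^{-d}(w),\qquad \varphi^{-1}(w)=h^{d}(w) \tag{6}$$
hold in $\Gamma_f$ for all $w\in F$. The first will give the word $U$ of section 2, and the second will give $V$.

**Lemma 3.1.** *Let $\psi$ be a positive word in $\alpha,\beta$ which involves $\beta$. Then*

(1) *$\psi$ takes positive words in $g,k$ to positive words in $g,k$, and $\psi(g)$ begins with $gk$;*

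(2) *$\psi^{-1}$ takes positive words in $g,\kappa$ to positive words in $g,\kappa$, and $\psi^{-1}(g)$ begins with $g$ and ends with $\kappa$.*

*Proof.* Positivity is clear from the definitions and from formula (1).

Apply the letters of $\psi$ to $g$ one at a time. The element $g$ is unchanged until the first $\beta$ is applied, when it becomes $gk$. Each of $\alpha,\beta$ takes a positive word beginning with $gk$ to another such word. This proves the first assertion.

Similarly, $g$ is unchanged by the letters of $\psi^{-1}$ until the first $\beta^{-1}$ is applied, when it becomes $g\kappa$. By formula (1), each of $\alpha^{-1},\beta^{-1}$ takes a positive word beginning with $g$ and ending with $\kappa$ to another such word. ∎

**Lemma 3.2.** *Suppose that $\varphi=\alpha\psi$, where $\psi$ is a positive word involving $\beta$. Then some product $U$ of blocks $g$ and $kg$, with at least one block $kg$, is trivial in $\Gamma_f$.*

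*Proof.* The image under $\alpha$ of any positive word in $g,k$ is a product of blocks $g$ and $kg$. By Lemma 3.1 we have $\psi(g)=gkP$ with $P$ positive, so
$$\varphi(g)=g\cdot kg\cdot\alpha(P).$$

*Case $d=0$.* By (6), $\varphi(g)=g$ in $\Gamma_f$. Take $U=kg\cdot\alpha(P)$.

*Case $d=1$.* By (6) and (2), in $\Gamma_f$ we have
$$gkg\,\alpha(P)=h^{-1}(g)=gk\,g^{-1}k^{-1}g^{-1}.$$
Cancelling $gk$ gives $g\,\alpha(P)=(gkg)^{-1}$. Take $U=g\cdot\alpha(P)\cdot g\cdot kg$.

*Case $d=-1$.* By (6) and (2), $\varphi(gk)=h(gk)=(kg)^{-1}$ in $\Gamma_f$. Take $U=\alpha(\psi(gk))\cdot kg$. ∎

**Lemma 3.3.** *Suppose that $\varphi$ involves $\beta$. Then some non-empty positive word $V$ in $g,\kappa$ is trivial in $\Gamma_f$. If $\varphi=\chi\alpha$ for a positive word $\chi$, then $V$ can be chosen to be a product of blocks $g$ and $g\kappa$.*

*Proof.* By Lemma 3.1 there are positive words $X,Y,Z$ in $g,\kappa$, with $X$ non-empty, such that in $F$
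$$\varphi^{-1}(g)=gX=Z\kappa,\qquad \varphi^{-1}(g\kappa)=gY .$$

*Case $d=0$.* By (6), $gX=g$ in $\Gamma_f$. Take $V=X$.

*Case $d=1$.* By (6) and (2), $Z\kappa=h(g)=\kappa^{-1}g^{-1}\kappa$ in $\Gamma_f$. Take $V=Z\cdot g\kappa$.

*Case $d=-1$.* By (6) and (2), $gY=h^{-1}(g\kappa)=g\kappa^{-1}g^{-2}$ in $\Gamma_f$. Take $V=Y\cdot g\cdot g\kappa$.

Now suppose that $\varphi=\chi\alpha$, so that $\varphi^{-1}=\alpha^{-1}\chi^{-1}$. The word $\chi$ involves $\beta$. By Lemma 3.1 we may write $\chi^{-1}(g)=gX_0=Z_0\kappa$ and $\chi^{-1}(g\kappa)=gY_0$, with $X_0,Y_0,Z_0$ positive words in $g,\kappa$. Then
$$X=\alpha^{-1}(X_0),\qquad Y=\alpha^{-1}(Y_0),\qquad Z=\alpha^{-1}(Z_0)\,g .$$
By formula (1), all three are products of blocks $g$ and $g\kappa$. Hence so is $V$ in each case. ∎

*Proof of Theorem 0.2.* A cyclic permutation of $\varphi$ replaces $f$ by a conjugate, so it does not change $\Gamma_f$ up to isomorphism. By (3), the same holds for exchanging $\alpha$ with $\beta$ while replacing $d$ by $-d$.

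(1) We may assume that $\varphi$ begins with $\alpha$. Lemmas 3.2 and 3.3 give words $U$ and $V$ as in section 2 which are trivial in $\Gamma_f$, and $U$ involves both letters. Let $\rho\colon\Gamma_f\to G$ be a nontrivial homomorphism. Then $\rho(g)$ and $\rho(k)$ satisfy the same two relations and are not both trivial. By Proposition 2.2(1), $G$ is not diffuse.

(2) The cyclic word $\varphi$ does not alternate, so it has two consecutive equal letters. We may assume that these are $\alpha\alpha$ and, after a cyclic permutation, that $\varphi=\alpha\psi_0\alpha$ with $\psi_0$ involving $\beta$. By Lemma 3.2, $U$ is a product of blocks $g$ and $kg$. By Lemma 3.3, $V$ can be taken to be a product of blocks $g$ and $gk^{-1}$. Remark 2.3 and Proposition 2.2(2) now show that the target of a nontrivial homomorphism from $\Gamma_f$ does not have unique products. ∎

*Proof of Corollary 0.3.* By Theorem 1.1(1) we may assume that $f=h^d\varphi$. Since $M$ is closed and aspherical, it is irreducible and $\pi_1(M)\ne1$. So (i) implies (ii) by Theorem 1.1(3). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are facts (a) and (b) of the Introduction.

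Suppose that $M$ is an L-space. Then $|d|\le1$ by Theorem 1.1(2). Theorem 0.2(1), applied to the identity map of $\pi_1(M)$, shows that (iii) fails. If $f$ is not golden, then $\varphi$ is not a cyclic permutation of a power of $\alpha\beta$, and (iv) fails by Theorem 0.2(2). ∎

## 4. Hyperbolic examples

We give two constructions, one by branched covers and one by Dehn filling. Neither uses Theorem 1.1(2) or (3).

**Proposition 4.1.** *Let $m\geq2$ and $n\ge3$, and put $f=(\alpha^m\beta)^n$. Then $M_f$ is a closed orientable hyperbolic 3-manifold, and $\pi_1(M_f)$ does not have unique products. For fixed $m$ these manifolds lie in infinitely many commensurability classes.*

*Proof.* The closure of the braid $\alpha^m\beta$ is a $(2,m)$ torus link, so $M_{\alpha^m\beta}$ is a lens space with fundamental group of order $m$. It is irreducible and is not $S^3$. The matrix of $\alpha^m\beta$ has trace $m+2$, so the binding is a hyperbolic knot by Theorem 1.2(1). By Theorem 1.2(3), the branched cover $M_f$ is hyperbolic. In particular its group is nontrivial, and Theorem 0.2(2) with $d=0$ shows that it does not have unique products.

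The quotient of $M_f$ by the covering group is a hyperbolic orbifold whose group contains a rotation through the angle $2\pi/n$. The invariant trace field of a lattice in $PSL_2(\mathbb C)$ is a number field which depends only on the commensurability class, and it contains the trace of the square of every element [MR, Chapter 3]. Hence the invariant trace field of $\pi_1(M_f)$ contains $\cos(2\pi/n)$. A number field contains $\cos(2\pi/n)$ for only finitely many $n$, which proves the last assertion. ∎

*Proof of Theorem 0.1.* We have $\theta=\alpha\beta\alpha$, which is conjugate to $\alpha^2\beta$. So Proposition 4.1 with $m=2$ gives everything except the size of the sets.

The proofs of Lemmas 3.2 and 3.3 show that $U$ and $V$ can be obtained by deleting the initial letter $g$ from $\theta^n(g)$ and $\theta^{-n}(g)$ respectively. Here
$$\theta^{-1}(g)=g^2\kappa,\qquad \theta^{-1}(\kappa)=g^2\kappa g\kappa .$$
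The words $\theta^2(g)$ and $\theta^{-2}(g)$ have length $11$, and the words $\theta^2(k)$ and $\theta^{-2}(\kappa)$ have length $19$. So $\theta^{3}(g)$ and $\theta^{-3}(g)$ have length $41$, and for $n=3$ the words $U$ and $V$ have length $40$. Since $G_3$ is not cyclic, both $g$ and $k$ are nontrivial in it. By Proposition 2.2, the sets $A$ and $B^{-1}$ have no unique product, and each has at most $40$ elements. ∎

*Proof of Corollary 0.4.* The bundle $N$ depends only on the conjugacy class of its monodromy matrix. A positive word in $\alpha,\beta$ has positive trace and the matrix of $h$ is $-I$. So by Theorem 1.1(1) we may take the monodromy to be $f=h\varphi$, where $\varphi$ is a positive word involving both letters. Since $f$ is not golden, the cyclic word $\varphi$ has two consecutive equal letters. The same is then true of its positive powers.

We have
$$\pi_1(N)=\langle\, F,t\mid twt^{-1}=f(w),\ w\in F\,\rangle ,$$
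and $t,c$ form a basis of the peripheral subgroup. For $n\ge1$ let $N_n$ be the filling along the primitive class $t^{2n+1}c^{\,n}$. By Theorem 1.2(1) and (2), for all large $n$ the manifold $N_n$ is hyperbolic and has volume less than that of $N$. Its first homology is finite, of order $(2n+1)\,|2-\operatorname{tr}f|$. So these manifolds are pairwise distinct.

By (2), conjugation by $t^{2n+1}c^{\,n}$ acts on $F$ as
$$f^{2n+1}h^{-2n}=h\varphi^{2n+1}.$$
This element is trivial in $\pi_1(N_n)$. Therefore the natural map $F\to\pi_1(N_n)$ factors through $\Gamma_{h\varphi^{2n+1}}$. Its image is a normal subgroup with cyclic quotient. For large $n$ the group $\pi_1(N_n)$ is not cyclic, so the image is nontrivial. By Theorem 0.2(2), $\pi_1(N_n)$ does not have unique products. ∎

## 5. Open questions.

We end with three questions which the argument above does not answer.

**Question 1.** Is (iv) equivalent to the other conditions of Corollary 0.3 when the monodromy is golden?

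For $d=0$ the groups concerned are the Fibonacci groups $F(2,2n)$, which are hyperbolic 3-manifold groups for $n\ge4$ [HKM]. By Theorem 0.2(1) none of them is diffuse for $n\geq3$. The group $F(2,6)$ is Promislow's group, so it does not have unique products, but we do not know what happens for larger $n$. Other Fibonacci groups are studied from this point of view in [DLNV].

**Question 2.** Does the group of the Weeks manifold have unique products?

It is not diffuse [KR], but we have not found two of its elements to which Proposition 2.2(2) applies.

**Question 3.** Do the groups $G_n$ of Theorem 0.1 satisfy the unit conjecture?

Their group algebras have no zero divisors [KL]. By Theorem 0.1, the absence of nontrivial units cannot be deduced from unique products, as it can for all hyperbolic 3-manifolds of large injectivity radius.

## References

[Ba] J.Baldwin, *Heegaard Floer homology and genus one, one-boundary component open books*, J. Topol. **1** (2008), 963–992.

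[BP] M.Boileau and J.Porti, *Geometrization of 3-orbifolds of cyclic type*, Astérisque **272** (2001).

[Bo] B.Bowditch, *A variation on the unique product property*, J. London Math. Soc. (2) **62** (2000), 813–826.

[BGW] S.Boyer, C.Gordon and L.Watson, *On L-spaces and left-orderable fundamental groups*, Math. Ann. **356** (2013), 1213–1245.

[BH] S.Boyer and Y.Hu, *Taut foliations in branched cyclic covers and left-orderable groups*, Trans. Amer. Math. Soc. **372** (2019), 7921–7957.

[BRW] S.Boyer, D.Rolfsen and B.Wiest, *Orderable 3-manifold groups*, Ann. Inst. Fourier **55** (2005), 243–288.

[CD] D.Calegari and N.Dunfield, *Laminations and groups of homeomorphisms of the circle*, Invent. Math. **152** (2003), 149–204.

[De] T.Delzant, *Sur l'anneau d'un groupe hyperbolique*, C. R. Acad. Sci. Paris Sér. I Math. **324** (1997), 381–384.

[DLNV] H.Dietrich, M.Lee, A.Nies and M.Vinyals, *On the trivial units property and the unique product property*, preprint, arXiv:2603.22640.

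[FM] B.Farb and D.Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[Ga] G.Gardam, *A counterexample to the unit conjecture for group rings*, Ann. of Math. **194** (2021), 967–979.

[Gu] F.Guéritaud, with an appendix by D.Futer, *On canonical triangulations of once-punctured torus bundles and two-bridge link complements*, Geom. Topol. **10** (2006), 1239–1284.

[HKM] H.Helling, A.C.Kim and J.Mennicke, *A geometric study of Fibonacci groups*, J. Lie Theory **8** (1998), 1–23.

[KL] D.Kielak and M.Linton, *Group rings of three-manifold groups*, Proc. Amer. Math. Soc. **152** (2024), 1939–1946.

[KR] S.Kionke and J.Raimbault, with an appendix by N.Dunfield, *On geometric aspects of diffuse groups*, Doc. Math. **21** (2016), 873–915.

[LM] W.Lee and A.Miasnikov, *Exotic torsion-free hyperbolic groups from a new model of random groups I: Kaplansky's conjectures, non-soficity and non-residual finiteness*, preprint, arXiv:2612.02155.

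[LW] Y.Li and L.Watson, *Genus one open books with non-left-orderable fundamental group*, Proc. Amer. Math. Soc. **142** (2014), 1425–1435.

[MR] C.Maclachlan and A.Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Graduate Texts in Mathematics, vol. 219, Springer, 2003.

[Mu] K.Murasugi, *On closed 3-braids*, Mem. Amer. Math. Soc. **151** (1974).

[OA] OpenAI, *A torsion-free group algebra that is not directly finite*, preprint, 2026, github.com/openai/math.

[Pr] S.D.Promislow, *A simple example of a torsion-free, non unique product group*, Bull. London Math. Soc. **20** (1988), 302–304.

[RS] E.Rips and Y.Segev, *Torsion-free group without unique product property*, J. Algebra **108** (1987), 116–126.

[RSS] R.Roberts, J.Shareshian and M.Stein, *Infinitely many hyperbolic 3-manifolds which contain no Reebless foliation*, J. Amer. Math. Soc. **16** (2003), 639–679.

[St] M.Steenbock, *Rips–Segev torsion-free groups without the unique product property*, J. Algebra **438** (2015), 337–378.

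[Str] A.Strojnowski, *A note on u.p. groups*, Comm. Algebra **8** (1980), 231–234.

[Th] W.Thurston, *The Geometry and Topology of Three-Manifolds*, lecture notes, Princeton University, 1979.
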